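\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dz}{\,\mathrm dz}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The optimal gap for local boundedness in\\
parabolic $p,q$-problems with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study equations $\partial_tu-\dive\A(x,t,Du)=0$ with
\[
 |\A(x,t,\xi)|\le b(x,t)(1+|\xi|^2)^{\frac{q-1}2},\qquad
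 \langle\A(x,t,\xi),\xi\rangle\ge a(x,t)|\xi|^p,
\]
where $2\le p\le q$, $a^{-1}\in L^\alpha$ and $b\in L^\beta$. Put
$\theta=\frac{\alpha}{\alpha+1}\frac{\beta-1}{\beta}$. We prove that all
subsolutions in the energy space are locally bounded from above if and only if
$q\le\theta(p+\frac2{n+1})$, with strict inequality when $q=2$. Previously,
boundedness was known for $q<\theta p+\frac2{n+2}$. For equations with
variational structure we find a larger range, which is optimal whenever
$q\ne n$. We also construct locally bounded variational solutions for
$q\le\theta p\frac{n+2}n$, again with strict inequality when $q=2$, and show that
the underlying interior estimate fails beyond this range.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, and let $T>0$. This paper
deals with the equation
\begin{equation}\label{eq}
 \partial_tu-\dive\A(x,t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T).
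\end{equation}
Throughout, $2\le p\le q$, and $\A$ is a Carath\'eodory field with
\begin{align}
 |\A(x,t,\xi)|&\le b(x,t)(1+|\xi|^2)^{\frac{q-1}2},\label{up}\\
 \langle\A(x,t,\xi),\xi\rangle&\ge a(x,t)|\xi|^p,\label{low}
\end{align}
where the nonnegative coefficients satisfy
\begin{equation}\label{ab}
 a^{-1}\in L^\alpha(\Omega_T),\qquad b\in L^\beta(\Omega_T),\qquad
 \alpha,\beta\in(1,\infty].
\end{equation}
A typical example is $\A=a|\xi|^{p-2}\xi+b|\xi|^{q-2}\xi$ with $a\le b$. With the
usual conventions for infinite exponents, we write
\[
 p_\alpha=\frac{p\alpha}{\alpha+1},\qquad q_\beta=\frac{q\beta}{\beta-1},\qquad
 m=\frac{p_\alpha(n+2)}n,\qquad
 \theta=\frac\alpha{\alpha+1}\,\frac{\beta-1}\beta .
\]

In the elliptic case the admissible exponents are well understood. For linear
equations, Trudinger's condition $\frac1\alpha+\frac1\beta<\frac2n$ \cite{Tr} was
relaxed to $\frac1\alpha+\frac1\beta<\frac2{n-1}$ by Bella and Sch\"affner
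\cite{BS1}, and this cannot be improved \cite{BS2,AAKT}. For integrals with
$p,q$-growth, whose theory goes back to Marcellini \cite{Ma}, the optimal gap for
boundedness is due to Hirsch and Sch\"affner \cite{HS}. The two kinds of
non-uniform ellipticity are combined in \cite{CMM}.

For linear parabolic equations, the gain from $n$ to $n-1$ survives if the bounds
on the coefficients are independent of time \cite{BS3,Zh}. For time-dependent
conductances on a lattice, Andres, Chiarini and Slowik \cite{ACS} obtained a local
bound under the condition $\theta>\frac n{n+2}$. Albritton and Dong \cite{AD}
showed, for divergence-free drifts in space-time Lebesgue spaces, that no such gain
is possible. In the nonlinear case with $\alpha=\beta=\infty$, Singer \cite{Si}
proved boundedness of variational solutions for time-independent integrands and
$q\le p\frac{n+2}n$. Kim and Oh \cite{KO} treated weak solutions of double phase
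equations with a bounded measurable coefficient for $q<p\frac{n+2}n$.

The general problem \eqref{eq}--\eqref{ab} was first studied by Giannetti,
Passarelli di Napoli and Scheven \cite{GPS}. Their structure conditions contain a
parameter $\mu\in[0,1]$ and imply \eqref{up} and \eqref{low}. Assuming
\begin{equation}\label{old}
 q<\theta p+\frac2{n+2},
\end{equation}
they bound weak subsolutions locally in terms of $\|u_+\|_{L^m}$, and they
construct locally bounded variational solutions. We extend both results and prove
matching counterexamples.

\subsection{Local bounds for weak subsolutions}

We keep the notion of subsolution from \cite{GPS}.

\begin{defn}
A \emph{weak subsolution} of \eqref{eq} is a function
$u\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))\cap C_w([0,T];L^2(\Omega))$ such that
$\partial_tu\le\dive\A(x,t,Du)$ in the sense of distributions. If equality holds,
$u$ is a \emph{weak solution}.
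\end{defn}

Below, $K$ is an arbitrary compact subset of $\Omega\times(0,T]$. Exponents
$\vartheta>0$ depend only on $n,p,q,\alpha,\beta$. Constants $C$ may also depend on
$\Omega$, $T$, $K$, $\|a^{-1}\|_{L^\alpha}$ and $\|b\|_{L^\beta}$.

\begin{thm}\label{thm:main}
Assume \eqref{up}--\eqref{ab} and
\begin{equation}\label{gap1}
 q\le\theta\Big(p+\frac2{n+1}\Big),\qquad\text{with strict inequality if }q=2.
\end{equation}
Then every weak subsolution $u$ of \eqref{eq} is bounded from above on $K$. If the
inequality in \eqref{gap1} is strict, then
\begin{equation}\label{est1}
 \esssup_Ku\le C\big(1+\|u_+\|_{L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))}\big)^\vartheta .
\end{equation}
\end{thm}

Condition \eqref{old} forces $\theta>\frac{n+1}{n+2}$, that is,
$\frac{2\theta}{n+1}>\frac2{n+2}$. So \eqref{gap1} is strictly weaker than
\eqref{old}. By Theorem~\ref{thm:sharp} below, it is also necessary.

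We call $\A$ \emph{of variational type} if, possibly after multiplying $b$ by a
constant,
\begin{equation}\label{vt}
 |\A(x,t,\xi)|\,\lambda\le\tfrac12\langle\A(x,t,\xi),\xi\rangle+b(x,t)(1+\lambda^q)
 \qquad\text{for all }\xi\in\R^n,\ \lambda\ge0 .
\end{equation}
By Young's inequality, this holds for the example above and for the double phase
fields in \cite{KO}. It also holds for gradients of the convex integrands
introduced in Section~\ref{sec:introex}.

\begin{thm}\label{thm:var}
Assume \eqref{up}--\eqref{ab} and \eqref{vt}. Suppose that $q>n$, or that $q\le n$
and
\begin{equation}\label{gap2}
 q\le\theta\Big(p+\frac{2q}{n+2-q}\Big),\qquad
 \text{with strict inequality if }q\in\{2,n\}.
\end{equation}
Then every weak subsolution is bounded from above on $K$. Estimate \eqref{est1}
holds if $q>n$ or if the inequality in \eqref{gap2} is strict.
\end{thm}

\begin{rem}
Applying the theorems to $-u$ gives two-sided bounds for weak solutions. For
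$\theta=1$, Theorem~\ref{thm:var} covers the case $q=p\frac{n+2}n$ and a range
beyond it. For $p\ge2$ this answers the question about the borderline case raised
in \cite{KO}.
\end{rem}

We briefly describe the proofs. In \cite{GPS}, the hypothesis $Du\in L^{q_\beta}$
only serves to justify a test function. Here it is also used quantitatively.
Together with the equation, it turns a bound in $L^\infty_tL^s_x$ into a bound in
$L^\infty_tL^{2+js/n}_x$, where $j=1$ in general and $j=q$ under \eqref{vt}. For
$j<n$, iteration leads to the fixed point $s=\frac{2n}{n-j}$, whatever the gap
(Lemma~\ref{lem:boot}). We then run De Giorgi's iteration with $(u-k)_+^s$ in place
of $(u-k)_+^2$. The limiting cases follow from absolute continuity of the integral,
as is customary in the elliptic theory \cite{FS}.

\subsection{Existence of locally bounded variational solutions}\label{sec:introex}

Let $f(x,t,\xi)$ be measurable in $(x,t)$, convex and $C^1$ in $\xi$, and such that
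\begin{equation}\label{f}
 0\le f(x,t,\xi)\le b(x,t)(1+|\xi|^2)^{\frac q2},\qquad
 \langle D_\xi f(x,t,\xi),\xi\rangle\ge a(x,t)|\xi|^p .
\end{equation}
Convexity and $f\ge0$ give
\begin{equation}\label{conv}
 \langle D_\xi f(x,t,\xi),\Xi\rangle\le\langle D_\xi f(x,t,\xi),\xi\rangle+f(x,t,\Xi)
 \qquad\text{for all }\xi,\Xi\in\R^n .
\end{equation}
Taking $\Xi$ parallel to $D_\xi f$ with $|\Xi|=2\lambda$, we see that $\A=D_\xi f$
is of variational type. By convexity it also satisfies \eqref{up}, up to a constant
factor. We consider the problem
\begin{equation}\label{CD}
 \partial_tu-\dive D_\xi f(x,t,Du)=0\ \text{ in }\Omega_T,\qquad
 u=g\ \text{ on }\partial_{\rm par}\Omega_T,
\end{equation}
for data
\begin{equation}\label{g}
 g\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))\cap C_w([0,T];L^2(\Omega)),\qquad
 \partial_tg\in L^{p_\alpha'}(0,T;W^{-1,p_\alpha'}(\Omega)).
\end{equation}
In \cite{GPS}, $Dg$ is required to be integrable with a larger exponent. The next
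definition is taken from there; see also \cite{BDM}.

\begin{defn}
A map $u\in\big(g+L^{p_\alpha}(0,T;W_0^{1,p_\alpha}(\Omega))\big)\cap
C_w([0,T];L^2(\Omega))$ with $u(0)=g(0)$ is a \emph{variational solution} of
\eqref{CD} if
\begin{equation}\label{vi}
\begin{split}
 \int_{\Omega_\tau}f(x,t,Du)\dz\le{}&\int_{\Omega_\tau}f(x,t,Dv)\dz
 +\int_0^\tau\langle\partial_tv,v-u\rangle\dt\\
 &-\tfrac12\|(v-u)(\tau)\|_{L^2}^2+\tfrac12\|(v-g)(0)\|_{L^2}^2
\end{split}
\end{equation}
for all $\tau\in(0,T]$ and all $v\in g+L^{q_\beta}(0,T;W_0^{1,q_\beta}(\Omega))$
with $\partial_tv\in L^{p_\alpha'}(0,T;W^{-1,p_\alpha'}(\Omega))$.
\end{defn}

\begin{thm}\label{thm:exist}
Assume \eqref{ab} and
\begin{equation}\label{gap3}
 q\le\theta p\,\frac{n+2}n,\qquad\text{with strict inequality if }q=2 .
\end{equation}
\begin{enumerate}
\item[\rm(a)] If $\A$ satisfies \eqref{up}, \eqref{low} and \eqref{vt}, and the
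inequality in \eqref{gap3} is strict, then every weak subsolution satisfies
\begin{equation}\label{est2}
 \esssup_Ku\le C\big(1+\|u_+\|_{L^m(\Omega_T)}\big)^\vartheta .
\end{equation}
\item[\rm(b)] For $f$ as in \eqref{f} and $g$ as in \eqref{g}, problem \eqref{CD}
has a variational solution $u$ that is bounded on every $K$. If the inequality in
\eqref{gap3} is strict, then
\[
 \esssup_K|u|\le C\big(1+\|g\|_{L^{q_\beta}(0,T;W^{1,q_\beta})}
 +\|\partial_tg\|_{L^{p_\alpha'}(0,T;W^{-1,p_\alpha'})}\big)^\vartheta .
\]
\end{enumerate}
\end{thm}

For $\alpha=\beta=\infty$, condition \eqref{gap3} is Singer's bound, which
\eqref{old} does not reach. For $p=q=2$ it is the condition of \cite{ACS}.

\subsection{Optimality of the gap conditions}

\begin{thm}\label{thm:sharp}
Let $\Omega=B_1$ and $T=1$. In each of the following cases there are coefficients
as in \eqref{ab}, a field $\A$ that is smooth in $\xi$ and satisfies \eqref{up} and
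$\langle\A,\xi\rangle\ge a(1+|\xi|^2)^{\frac{p-2}2}|\xi|^2$, and a function
$u\ge0$ that is essentially unbounded near the point $(0,1)$, with the stated
properties.
\begin{enumerate}
\item[\rm(i)] If \eqref{gap1} fails, $u$ is a weak subsolution in $\Omega_T$.
\item[\rm(ii)] If $q<n$ and \eqref{gap2} fails, $u$ is a weak solution in
$\Omega_T$.
\item[\rm(iii)] If $q>\theta p+\frac2{n+2}$, then $u\in L^m(\Omega_T)$, and $u$ is
a weak subsolution in $\Omega_\tau$ for all $\tau<1$.
\item[\rm(iv)] If \eqref{gap3} fails, then $u\in L^m(\Omega_T)$, and $u$ is a weak
solution in $\Omega_\tau$ for all $\tau<1$.
\end{enumerate}
In {\rm(ii)} and {\rm(iv)}, $\A=D_\xi f$ for a convex integrand satisfying
\eqref{f}. If $q=2$, then $\A$ is linear in $\xi$, and it is symmetric in
{\rm(ii)} and {\rm(iv)}.
\end{thm}

These fields satisfy the structure conditions of \cite{GPS} with $\mu=1$. By (i),
Theorem~\ref{thm:main} is optimal for all values of the exponents. By (ii), so is
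Theorem~\ref{thm:var} for $q\ne n$. Part (iii) shows that the $L^m$--$L^\infty$
estimate of \cite{GPS} fails when the inequality \eqref{old} is strictly reversed,
so the $L^m$-norm cannot replace the energy norm in \eqref{est1}. Part (iv) shows
that \eqref{est2} fails beyond \eqref{gap3}. In particular, the condition
$\theta>\frac n{n+2}$ cannot be relaxed for linear equations in $\R^n$ with
symmetric, time-dependent coefficients.

The examples consist of narrow bumps that cross the domain before diffusion can
flatten them. This idea is due to Albritton and Dong \cite{AD}, and the
non-symmetric linear example is a variant of theirs. The additional point here is
to realize the transport by nonlinear fields, and by gradients of convex
integrands, at the critical cost.

Some questions are not settled here. We do not know whether Theorem~\ref{thm:var}
holds for $q=n$ and $\theta\le\frac n{n+p}$. For $q>2$, the examples in (i) and
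(iii) are only subsolutions. All examples are anisotropic, so they do not show
optimality for scalar coefficients. Finally, (iv) concerns the interior estimate,
and not existence for the particular class of data \eqref{g}.

\section{Preliminaries}

\subsection{Notation}
We write $z=(x,t)$ and $Q_\rho=B_\rho(x_o)\times(t_o-\rho^2,t_o)$. We always
assume $\rho\le1$ and $\overline{Q_{2\rho}}\subset\Omega\times(0,T]$. Up to a null
set, $K$ is covered by finitely many such cylinders $Q_\rho$, so it suffices to
work on one of them. Constants may depend on $\rho$. A \emph{cut-off function} on a
cylinder is a Lipschitz function with values in $[0,1]$ that vanishes near the
parabolic boundary. Suprema in $t$ are essential suprema, and a prime on an
exponent denotes its H\"older conjugate.

Replacing $a$ by $\min\{a,1\}$ and $b$ by $\max\{b,1\}$, we assume $a\le1\le b$ in
Sections \ref{sec:sub} and \ref{sec:exist}. By H\"older's inequality,
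\begin{equation}\label{holder}
 \int_E|V|^{p_\alpha}\dz\le
 \Big(\|a^{-1}\|_{L^\alpha}\int_Ea|V|^p\dz\Big)^{\frac\alpha{\alpha+1}}
 \qquad\text{for }E\subset\Omega_T .
\end{equation}

\subsection{An energy inequality}
We consider pairs $(u,F)$ with
\begin{equation}\label{pair}
 u\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega)),\qquad
 F\in L^{q_\beta'}(\Omega_T,\R^n),\qquad \partial_tu\le\dive F .
\end{equation}
Since $\frac1{q_\beta'}=\frac1\beta+\frac{q-1}{q_\beta}$, a weak subsolution gives
such a pair with $F=\A(x,t,Du)$.

\begin{lem}\label{lem:test}
Assume \eqref{pair}. Let $\psi$ be Lipschitz, piecewise $C^1$, nondecreasing and
zero on $(-\infty,0]$, and let $\Psi(v)=\int_0^v\psi$. Let $\eta$ be a cut-off
function on $Q_\rho$. Then, for a.e.\ $\tau\in(t_o-\rho^2,t_o)$,
\[
 \int_{B_\rho\times\{\tau\}}\eta\Psi(u)\dx
 +\int_{Q_\rho\cap\Omega_\tau}\eta\psi'(u)\langle F,Du\rangle\dz
 \le\int_{Q_\rho\cap\Omega_\tau}
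 \big(|F||D\eta|\psi(u)+|\partial_t\eta|\Psi(u)\big)\dz .
\]
\end{lem}

\begin{proof}
The Steklov averages satisfy $\partial_tu_h\le\dive F_h$. Test with
$\eta\psi(u_h)$ on $\Omega_\tau$ and integrate $\eta\,\partial_t\Psi(u_h)$ by
parts. As $h\to0$, we have $F_h\to F$ in $L^{q_\beta'}$ and
$\psi(u_h)\to\psi(u)$ in $L^{q_\beta}(W^{1,q_\beta})$. Also
$\Psi(u_h)\to\Psi(u)$ in $L^1$, because $q_\beta\ge2$.
\end{proof}

\subsection{An interpolation inequality}
The next lemma is \cite[Ch.~I, Prop.~3.1]{DiB}. We give a short proof, since we
need the constant to be locally bounded in $s$.

\begin{lem}\label{lem:emb}
Let $P,s\ge1$, and let $W\in L^P(I;W_0^{1,P}(\mathcal O))$ for an interval $I$ and
a bounded open set $\mathcal O\subset\R^n$. Then
\[
 \int_{\mathcal O\times I}|W|^{P(1+\frac sn)}\dz\le c(n,P)\,4^{\frac{Ps}n}
 \Big(\sup_{t\in I}\int_{\mathcal O}|W|^s\dx\Big)^{\frac Pn}
 \int_{\mathcal O\times I}|DW|^P\dz .
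\]
\end{lem}

\begin{proof}
Fix $t$, and let $A_k=\{|W(t)|>2^k\}$ for $k\in\mathbb Z$. Apply the inequality
$\int|V|^P\le c|\{V\ne0\}|^{P/n}\int|DV|^P$ to $V=\min\{(|W|-2^k)_+,2^k\}$. With
$|A_k|\le2^{-ks}\int|W|^s$ we get
\[
 2^{kP(1+\frac sn)}|A_{k+1}|\le c\Big(\int_{\mathcal O}|W|^s\dx\Big)^{\frac Pn}
 \int_{A_k\setminus A_{k+1}}|DW|^P\dx .
\]
Now sum over $k$ and integrate in $t$.
\end{proof}

\subsection{Geometric convergence}
\begin{lem}[{\cite[Ch.~I, Lemma 4.1]{DiB}}]\label{lem:geo}
Let $Y_i\ge0$ satisfy $Y_{i+1}\le C\Lambda^iY_i^{1+\kappa}$ with $C,\kappa>0$ and
$\Lambda>1$. If $Y_0^\kappa\le C^{-1}\Lambda^{-1/\kappa}$, then $Y_i\to0$.
\end{lem}

\section{Upper bounds for weak subsolutions}\label{sec:sub}

In order to treat all cases together, including the regularized problems of
Section~\ref{sec:exist}, we first consider pairs as in \eqref{pair} such that
\begin{equation}\label{str}
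 \langle F,Du\rangle\ge a|Du|^p,\qquad
 |F|\lambda\le\tfrac12\langle F,Du\rangle+w\,(1+\lambda^\ell)
 \quad\text{for all }\lambda\ge0
\end{equation}
holds a.e. Here $\ell\ge p$ and $1\le w\in L^\sigma(\Omega_T)$ with
$\sigma\in(1,\infty]$.

\subsection{A Caccioppoli inequality for powers}

\begin{lem}\label{lem:cacc}
Assume \eqref{pair} and \eqref{str}. Let $s\ge2$, $k\ge0$ and $v=(u-k)_+$, and let
$\zeta$ be a cut-off function on $Q_\rho$ with $1+|D\zeta|+|\partial_t\zeta|\le H$.
Then
\[
 \sup_t\int_{B_\rho}\zeta^\ell v^s\dx
 +\int_{Q_\rho}\zeta^\ell a\,v^{s-2}|Dv|^p\dz
 \le cH^\ell\int_{Q_\rho\cap\{v>0\}}w\,(1+v)^{s-2+\ell}\dz ,
\]
where $c=c(s,\ell)$ is locally bounded in $s$.
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:test} with $\eta=\zeta^\ell$ and $\psi(u)=v\,v_L^{s-2}$, where
$v_L=\min\{v,L\}$. On $\{v>0\}$ we have
\[
 \psi\le v\psi',\qquad v_L^{s-2}\le\psi'\le(s-1)v^{s-2},\qquad
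 v_L^s\le s\Psi\le v^s .
\]
Where $\zeta>0$, \eqref{str} with $\lambda=\ell v|D\zeta|/\zeta$ gives
\[
 |F||D\eta|\psi\le\eta\psi'|F|\lambda
 \le\tfrac12\eta\psi'\langle F,Du\rangle+\psi'w\big(1+(\ell Hv)^\ell\big).
\]
As $\psi'$ is bounded, the first term on the right is integrable and can be
absorbed. We conclude by letting $L\to\infty$.
\end{proof}

\subsection{A local sup-estimate}

\begin{prop}\label{prop:sup}
Assume \eqref{pair} and \eqref{str}. Let $s\ge2$, put
\[
 m_s=\frac\alpha{\alpha+1}\Big(s-2+p+\frac{sp}n\Big),\qquad
 \kappa=\frac\alpha{\alpha+1}\,\frac{n+p}{n\sigma'}-1,
\]
and suppose that $\kappa>0$ and $(s-2+\ell)\sigma'\le r\le m_s$. There is
$c_o>0$, depending only on the exponents, on $\rho$, and on upper bounds for
$\|a^{-1}\|_{L^\alpha}$ and $\|w\|_{L^\sigma}$, such that
\begin{equation}\label{small}
 k\ge1,\quad k^{r-m_s}\Big(\int_{Q_{2\rho}}(u-k)_+^r\dz\Big)^\kappa\le c_o
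 \qquad\Longrightarrow\qquad u\le2k\ \text{ a.e.\ in }Q_\rho .
\end{equation}
In particular, if $u_+\in L^r(Q_{2\rho})$, then $u$ is bounded from above on
$Q_\rho$. If moreover $r<m_s$, then
$\esssup_{Q_\rho}u\le C(1+\|u_+\|_{L^r(Q_{2\rho})})^{r\kappa/(m_s-r)}$.
\end{prop}

\begin{proof}
For $i\ge0$ let
\[
 Q^i=Q_{\rho+2^{-i}\rho},\qquad k_i=2k-2^{-i}k,\qquad
 Y_i=\int_{Q^i}(u-k_i)_+^r\dz .
\]
Fix $i$ and put $v=\big(u-\frac12(k_i+k_{i+1})\big)_+$. Let $\zeta$ be a cut-off
function on $Q^i$ with $\zeta=1$ on $Q^{i+1}$ and
$|D\zeta|+|\partial_t\zeta|\le C2^i$. The letter $\Lambda>1$ denotes constants
that depend only on the exponents.

On $\{v>0\}$ we have $u-k_i\ge2^{-i-2}$, and hence $1+v\le2^{i+3}(u-k_i)$. By
H\"older's inequality and $(s-2+\ell)\sigma'\le r$, the right-hand side in
Lemma~\ref{lem:cacc} is therefore at most
\begin{equation}\label{J}
 J_i:=C\Lambda^iY_i^{1/\sigma'} .
\end{equation}
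Let $W=\zeta^\ell v^{(s-2+p)/p}$ and $\varsigma=\frac{sp}{s-2+p}$. Note that
$\varsigma\ge2$. Since $p\le\ell$ and $a\le1\le w$, Lemma~\ref{lem:cacc} yields
\[
 \sup_t\int W^\varsigma\dx+\int_{Q^i}a|DW|^p\dz\le CJ_i ,
\]
where the chain rule is justified by truncating $v$. Now apply \eqref{holder} and
Lemma~\ref{lem:emb} with the exponents $p_\alpha$ and $\varsigma$. Because
$\frac{s-2+p}p\,p_\alpha(1+\frac\varsigma n)=m_s$, we obtain
\[
 \int_{Q^{i+1}}v^{m_s}\dz\le CJ_i^{\frac{p_\alpha}n+\frac\alpha{\alpha+1}}
 \le C\Lambda^iY_i^{1+\kappa}.
\]
On $\{u>k_{i+1}\}$ we have $v\ge2^{-i-2}k$, so that
\begin{equation}\label{Y}
 Y_{i+1}\le\Big(\frac{2^{i+2}}k\Big)^{m_s-r}\int_{Q^{i+1}}v^{m_s}\dz
 \le C\Lambda^ik^{r-m_s}Y_i^{1+\kappa}.
\end{equation}
Lemma~\ref{lem:geo} gives \eqref{small}. If $u_+\in L^r$, the integral in
\eqref{small} tends to zero as $k\to\infty$, and it is always at most
$\|u_+\|_{L^r}^r$. This proves the last two statements.
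\end{proof}

\subsection{Higher integrability in the energy space}

The following lemma needs no restriction on the gap. We write
$\cN=1+\|u_+\|_{L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))}$.

\begin{lem}\label{lem:boot}
Let $u$ be a weak subsolution under \eqref{up}--\eqref{ab}. Let $j=1$, or let
$j=q$ and assume \eqref{vt}. If $j<n$, then
\[
 \|u_+\|_{L^r(K)}\le C\cN^\vartheta\qquad\text{for }r=q_\beta\,\frac{n+2-j}{n-j}.
\]
If $j=n$, the same holds for every $r<\infty$, with $C$ and $\vartheta$ depending
on $r$.
\end{lem}

\begin{proof}
For $s\ge0$ and $\varrho\in[\rho,2\rho]$ put
\[
 Z(s,\varrho)=\int_{Q_\varrho}(1+u_+)^{q_\beta(1+\frac sn)}\dz,\qquad
 \tilde s=2+\frac{js}n .
\]
Let $\rho\le\varrho<\varrho+2\delta\le2\rho$. We claim that
\begin{equation}\label{claim}
 \sup_{t\in(t_o-(\varrho+\delta)^2,t_o)}\int_{B_{\varrho+\delta}}(1+u_+)^{\tilde s}\dx
 \le C\Big(\frac\cN\delta\Big)^cZ(s,\varrho+2\delta)^{\frac j{q_\beta}} .
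\end{equation}
Here and below, $C$ is locally bounded in $s$, and $c$ does not depend on $s$. As
$Z\ge|Q_\rho|$, it is enough to prove \eqref{claim} with $u_+^{\tilde s}$ on the
left. We use a cut-off function on $Q_{\varrho+2\delta}$ that equals $1$ on
$Q_{\varrho+\delta}$ and has derivatives bounded by $C/\delta$.

If $j=1$, apply Lemma~\ref{lem:test} with $\psi(u)=\min\{u_+,L\}^{\tilde s-1}$,
and drop the nonnegative term containing $\langle F,Du\rangle$. Since
$\Psi\le u_+\psi$ and $\tilde s-1=1+\frac sn$, the right-hand side is at most
\[
 \frac C\delta\int_{Q_{\varrho+2\delta}}(|F|+u_+)u_+^{1+\frac sn}\dz
 \le\frac C\delta\big\||F|+u_+\big\|_{L^{q_\beta'}(\{u>0\})}
 Z(s,\varrho+2\delta)^{\frac1{q_\beta}} .
\]
By \eqref{up} and $q_\beta'\le q_\beta$, the norm is at most $C\cN^{q-1}$. Letting
$L\to\infty$ gives \eqref{claim}.

If $j=q$, apply Lemma~\ref{lem:cacc} with $k=0$, $\ell=q$, $w=b$ and the exponent
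$\tilde s$. Then \eqref{claim} follows from H\"older's inequality, because
$(\tilde s-2+q)\beta'=q_\beta(1+\frac sn)$ and $\frac1{\beta'}=\frac q{q_\beta}$.

Next, apply Lemma~\ref{lem:emb} with the exponents $q_\beta$ and $\tilde s$ to
$\zeta(1+u_+)$, where $\zeta$ is a cut-off function on $Q_{\varrho+\delta}$ that
equals $1$ on $Q_\varrho$. The gradient term is controlled by $\cN$, so
\eqref{claim} gives
\begin{equation}\label{rec}
 Z(\tilde s,\varrho)\le C\Big(\frac\cN\delta\Big)^cZ(s,\varrho+2\delta)^{\frac jn}.
\end{equation}
Let $s_0=0$ and $s_{i+1}=2+js_i/n$, and note that
$Z(0,2\rho)\le C\cN^{q_\beta}$. If $j=n$, then $s_i=2i$, and finitely many
applications of \eqref{rec} prove the lemma.

If $j<n$, then $s_i\uparrow\frac{2n}{n-j}$. Fix $I\ge1$ and use \eqref{rec} with
the radii $\varrho_i=2\rho-2^{i-I}\rho$, $0\le i\le I$. Since $\varrho_I=\rho$ and
$\varrho_i-\varrho_{i+1}=2^{i-I}\rho$, we obtain
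\[
 Z(s_I,\rho)\le Z(0,2\rho)^{(j/n)^I}\prod_{l=1}^I\big(C(2^l\cN)^c\big)^{(j/n)^{l-1}}
 \le C\cN^\vartheta ,
\]
uniformly in $I$. Monotone convergence as $I\to\infty$ finishes the proof.
\end{proof}

\subsection{Proofs of the local bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=\frac2{n+1}$ and $\Delta=\theta(p+d)-q\ge0$. Then $q-1<\theta p\le p$. From
$|F|\le cb(1+|Du|^{q-1})$ and Young's inequality we get \eqref{str} with
\[
 \ell=\frac p{p+1-q}\ge p,\qquad w=c\big(b\,a^{-\frac{q-1}p}\big)^\ell,\qquad
 \frac1\sigma=\ell\Big(\frac1\beta+\frac{q-1}{p\alpha}\Big).
\]
Equivalently,
$\frac1{\sigma'}=\frac\ell{\beta'}\big(1-\frac{q-1}{\theta p}\big)$, which is
positive. We choose
\[
 s=\frac{2n}{n-1},\qquad r=q_\beta(s-1)=q_\beta\frac{n+1}{n-1}.
\]
Using $1+\frac sn=s-1$ and $s-2=d(s-1)$, one computes
\begin{gather*}
 m_s-r=\beta'(s-1)\Delta,\qquad
 \frac r{\sigma'}-(s-2+\ell)=\frac{\ell(s-1)(q-1)}{\theta p}\,\Delta,\\
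 \kappa=\frac\ell n\big[(n+p)\theta-(n+q-1)\big]
 =\frac\ell n\Big[\Delta+(n-1)\Big(\frac{n+2}{n+1}\,\theta-1\Big)\Big].
\end{gather*}
By \eqref{gap1} we have $q>2$ or $\Delta>0$. Hence
$\theta\ge\frac{q+\Delta}{q+d}>\frac2{2+d}=\frac{n+1}{n+2}$, and so $\kappa>0$.
Thus Proposition~\ref{prop:sup} applies, with $r<m_s$ if $\Delta>0$.
Lemma~\ref{lem:boot} with $j=1$ provides the local $L^r$-bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Now \eqref{str} holds with $\ell=q$, $w=b$ and $\sigma=\beta$, so that
$\kappa=\theta\frac{n+p}n-1$.

Let $q\le n$ and $d=\frac{2q}{n+2-q}$. The identity
\[
 q(n+p)-n(p+d)=(n-q)\Big(q-p+\frac{q(q-2)}{n+2-q}\Big)
\]
and \eqref{gap2} show that $\theta\ge\frac q{p+d}\ge\frac n{n+p}$, and that one of
the two inequalities is strict. Hence $\kappa>0$. If $q<n$, take
$s=\frac{2n}{n-q}$ and $r=(s-2+q)\beta'=q_\beta(1+\frac sn)$. Then
$m_s-r=\beta'(1+\frac sn)\big(\theta(p+d)-q\big)\ge0$. If $q=n$, take $s$ so large
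that $r=(s-2+q)\beta'<m_s$, which is possible because $\kappa>0$. In both cases
the claim follows from Proposition~\ref{prop:sup} and Lemma~\ref{lem:boot} with
$j=q$.

Let $q>n$. We follow the proof of Proposition~\ref{prop:sup} with $s=2$ and
$r=q_\beta$ up to \eqref{J}. Then we apply Lemma~\ref{lem:emb} to $W=\zeta^qv$ with
the exponents $q_\beta$ and $2$, and bound $\|DW\|_{L^{q_\beta}}$ by $C2^i\cN$.
This gives
\[
 \int_{Q^{i+1}}v^{q_\beta(1+\frac2n)}\dz\le C\Lambda^i\cN^{q_\beta}J_i^{q_\beta/n}.
\]
As in \eqref{Y}, we deduce
$Y_{i+1}\le C\Lambda^i\cN^{q_\beta}k^{-2q_\beta/n}Y_i^{q/n}$. Since $q/n>1$ and
$Y_0\le\cN^{q_\beta}$, Lemma~\ref{lem:geo} applies for $k=C\cN^\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}\,{\rm(a)}]
We use $\ell=q$, $\sigma=\beta$, $s=2$ and $r=q_\beta$. Then $m_2=m$, and the
inequality in \eqref{gap3} reads $r\le m$. Also, \eqref{gap3} gives
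$\theta\ge\frac{qn}{p(n+2)}\ge\frac n{n+p}$ with one inequality strict, so
$\kappa>0$. Thus the exponents are admissible in Proposition~\ref{prop:sup} in the
whole range \eqref{gap3}. For $r<m$ the proposition gives \eqref{est2}.
\end{proof}

\section{Construction of locally bounded variational solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}\,{\rm(b)}]
We use the approximation scheme of \cite{BDM,GPS}. To reach equality in
\eqref{gap3}, we add an equi-integrability estimate.

\medskip
\emph{Step 1: Regularization.}
Let $\eps_i\in(0,1]$ with $\eps_i\downarrow0$, and put
$f_i=f+\frac{\eps_i}{q_\beta}|\xi|^{q_\beta}$. By Young's inequality,
$|D_\xi f_i|\le c|\xi|^{q_\beta-1}+h$ with $h\in L^{q_\beta'}(\Omega_T)$. The
theory of monotone operators \cite[Sect.~III.4]{Sh} therefore yields $u_i=g+v_i$
with
\[
 v_i\in L^{q_\beta}(0,T;W_0^{1,q_\beta}(\Omega))\cap C([0,T];L^2(\Omega)),\qquad
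 v_i(0)=0,
\]
and $\partial_tu_i=\dive F_i$, where $F_i=D_\xi f_i(x,t,Du_i)$. We write
$\partial_tg=\dive H$ with $H\in L^{p_\alpha'}(\Omega_T,\R^n)$ of comparable norm.

\medskip
\emph{Step 2: Energy bounds.}
For $k\ge0$ let $v_{i,k}=\operatorname{sign}(v_i)(|v_i|-k)_+$ and
$E_{i,k}=\{|v_i|\ge k\}$. Testing with $v_{i,k}$ gives
\[
 \tfrac12\|v_{i,k}(\tau)\|_{L^2}^2
 +\int_{E_{i,k}\cap\Omega_\tau}\langle F_i,Du_i-Dg\rangle\dz
 =\int_{E_{i,k}\cap\Omega_\tau}\langle H,Du_i-Dg\rangle\dz .
\]
We estimate $\langle F_i,Dg\rangle$ by \eqref{conv} for $f_i$ with $\Xi=2Dg$. The
term $\langle H,Du_i\rangle$ is estimated by \eqref{holder} and the inequalities of
H\"older and Young. After absorbing, we arrive at
\begin{equation}\label{en}
 \sup_t\|v_{i,k}(t)\|_{L^2}^2+\int_{E_{i,k}}\langle F_i,Du_i\rangle\dz
 \le C\,\mathcal R(E_{i,k}),
\end{equation}
where
\[
 \mathcal R(E)=\int_E\big(b(1+|Dg|)^q+|Dg|^{q_\beta}+|H||Dg|\big)\dz
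 +\|H\|_{L^{p_\alpha'}(E)}^{p'} .
\]
For $k=0$, this bounds $v_i$ in $L^\infty(L^2)\cap L^{p_\alpha}(W_0^{1,p_\alpha})$,
and hence in $L^m(\Omega_T)$ by Lemma~\ref{lem:emb}. It also bounds
$\eps_i\int|Du_i|^{q_\beta}\dz$.

It follows that $\sup_i|E_{i,k}|\to0$, and so $\sup_i\mathcal R(E_{i,k})\to0$, as
$k\to\infty$. By \eqref{en} and Lemma~\ref{lem:emb},
$\sup_i\|v_{i,k}\|_{L^m}\to0$. Since $q_\beta\le m$ and
$(|u_i|-2k)_+\le|v_{i,k}|+(|g|-k)_+$, we conclude that
\begin{equation}\label{equi}
 \lim_{k\to\infty}\sup_i\int_{\Omega_T}(|u_i|-k)_+^{q_\beta}\dz=0 .
\end{equation}

\emph{Step 3: Convergence.}
Integrate \eqref{conv} for $f_i$, with $\Xi$ in the unit ball of
$L^{q_\beta}(\Omega_T,\R^n)$. By \eqref{en}, this shows that $F_i$ is bounded in
$L^{q_\beta'}$. Hence $v_i$ is equicontinuous in time with values in
$W^{-1,q_\beta'}(\Omega)$. By the Arzel\`a--Ascoli theorem, a subsequence
satisfies
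\[
 v_i\rightharpoonup v_\infty\ \text{ in }L^{p_\alpha}(0,T;W_0^{1,p_\alpha}(\Omega)),
 \qquad v_i(t)\rightharpoonup v_\infty(t)\ \text{ in }L^2(\Omega)\text{ for all }t,
\]
with $v_\infty\in C_w([0,T];L^2(\Omega))$ and $v_\infty(0)=0$. We put
$u=g+v_\infty$.

\medskip
\emph{Step 4: Local bounds.}
By \eqref{conv} for $f$ and Young's inequality, the pairs $\pm(u_i,F_i)$ satisfy
\eqref{str} with $\ell=q$, $\sigma=\beta$ and
\[
 w_i=c\big(b+\eps_i|Du_i|^{q_\beta-q}\big).
\]
Moreover,
$\|\eps_i|Du_i|^{q_\beta-q}\|_{L^\beta}
=\eps_i^{1/\beta'}\big(\eps_i\|Du_i\|_{L^{q_\beta}}^{q_\beta}\big)^{1/\beta}\to0$.
So, for large $i$, Proposition~\ref{prop:sup} applies with the exponents from part
(a) and with $c_o$ independent of $i$. By \eqref{equi}, a single $k$ satisfies the
hypothesis of \eqref{small} for all these $i$. Hence $|u_i|\le2k$ on $Q_\rho$, and
the same holds for $u$. If $q_\beta<m$, the last estimate of the proposition and
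the $L^m$-bound on $v_i$ give the stated inequality.

\medskip
\emph{Step 5: The variational inequality.}
Let $v$ be a comparison map. Testing the equation for $u_i$ with $v-u_i$ and using
convexity gives \eqref{vi} with $(u_i,f_i)$ in place of $(u,f)$. Since
$Dv\in L^{q_\beta}$, we have $\int f_i(x,t,Dv)\dz\to\int f(x,t,Dv)\dz$. The duality
term converges by Step 3. Finally, $f_i\ge f$, and both $\int f(x,t,Du_i)\dz$ and
$\|(v-u_i)(\tau)\|_{L^2}^2$ are lower semicontinuous under the convergences of
Step 3. Thus $u$ satisfies \eqref{vi}.
\end{proof}

\section{Counterexamples}

In this section we prove Theorem~\ref{thm:sharp}. We put $j=1$ in cases (i) and
(iii), and $j=q$ in cases (ii) and (iv). For $r\ge2$ let
\[
 h_r(s)=(1+s^2)^{\frac{r-2}2}s,\qquad
 \Phi_r(s)=\tfrac1r\big((1+s^2)^{\frac r2}-1\big),
\]
so that $\Phi_r'=h_r$. Constants depend only on $n,p,q,\alpha,\beta$, and
$\approx$ means comparability up to such constants.

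\subsection{A moving bump}

Let $\eps\in(0,\frac12)$, $\delta>0$ and $N\ge1$. Let
$\gamma:(0,\eps)\to(0,\infty)$ be bounded and nondecreasing, and put
$M=\int_0^\eps\gamma$. For $0<t<\delta$ we write
\[
 y=x-\Big(\frac{4t}\delta-2\Big)e_1,\qquad E=\{(x,t):0<t<\delta,\ |y|<\eps\}.
\]
On $E$ we define
\[
 U=e^{-Nt/\delta}\int_{|y|}^\eps\gamma,\qquad
 R=-\frac{NM}{2n\delta}\,e^{-Nt/\delta}
 \min\Big\{1,\Big(\frac\eps{2|y|}\Big)^n\Big\}\,y ,
\]
and we set $U=0$ and $R=0$ elsewhere. We also need the skew-symmetric matrix
\[
 S=\frac4{(n-1)\delta}\,(e_1\otimes y-y\otimes e_1).
\]
Since $\sum_i\partial_iS_{il}$ equals $-4/\delta$ for $l=1$ and vanishes otherwise,
$\dive(S\,DU)=-\frac4\delta\partial_1U$ in the sense of distributions.

The divergence of $R$ equals $-\frac{NM}{2\delta}e^{-Nt/\delta}$ for
$|y|<\frac\eps2$. It vanishes for $\frac\eps2<|y|<\eps$, and its singular part is a
positive measure on $\{|y|=\eps\}$. As $\gamma$ is nondecreasing,
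$U\ge\frac M2e^{-Nt/\delta}$ for $|y|<\frac\eps2$. Therefore
\begin{equation}\label{bump}
 \partial_tU=-\frac N\delta\,U+\dive(S\,DU)\le\dive(R+S\,DU).
\end{equation}
In this section $g$ stands for $|DU|$. Almost everywhere on $E$, the vector $R$ is
a positive multiple of $DU$, and
\begin{equation}\label{sizes}
 g=e^{-Nt/\delta}\gamma(|y|),\qquad
 |R|\approx\frac{NM}\delta\,e^{-Nt/\delta}|y|,\qquad
 \frac{|S|\,g}{|R|}\le C\,\frac{\gamma(|y|)}{NM}.
\end{equation}

\subsection{Choice of the parameters}

\begin{lem}\label{lem:par}
In each case of Theorem~\ref{thm:sharp} and for each integer $k\ge1$, we can choose
$\eps,\delta,N,\gamma$ such that, with $\omega=2^k\eps^n\delta$ and $C$ independent
of $k$, the following hold.
\begin{enumerate}
\item[\rm(a)] $\delta\le2^{-k}$, $\omega\le1$, $Me^{-N}\ge k$,
$NM^2\eps^n\le4^{-k}$ and $\gamma\le2M/\eps$.
\item[\rm(b)] $\omega^{1/\alpha}h_p(g)\le C|R|$ on $E$.
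\item[\rm(c)] $|R|\big(1+\frac{\gamma(|y|)}{NM}\big)^j\le C\omega^{-1/\beta}h_q(g)$
on $E$.
\item[\rm(d)] In cases {\rm(i)} and {\rm(ii)}, $(M/\eps)^{q_\beta}\omega\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The case $q>2$.} We first find $\lambda\in(0,\frac n2)$ with
\begin{equation}\label{lam}
 \theta\big(n+p+(p-2)\lambda\big)<n+q-j+(q-2)\lambda .
\end{equation}
At $\lambda=\frac{n-j}2$, this inequality reads
$q>\theta(p+\frac{2j}{n+2-j})$, which is the hypothesis of (i) and (ii). At
$\lambda=\frac n2$, it reads $q-\frac{2j}{n+2}>\theta p$, which is the hypothesis
of (iii) and (iv). We take $\lambda$ slightly below the respective value.

The right-hand side of \eqref{lam} exceeds $n$. For $\lambda<\frac{n-j}2$ it also
exceeds $q(1+\lambda)$. So there is $\nu>n$ with
\begin{equation}\label{nu}
 \tfrac\alpha{\alpha+1}\big(n+p+(p-2)\lambda\big)<\nu
 <\beta'\big(n+q-j+(q-2)\lambda\big),
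\end{equation}
and such that $\nu>q_\beta(1+\lambda)$ in cases (i) and (ii). Put
\[
 N=1,\qquad\delta=\eps^{\nu-n},\qquad G=\eps^{-1-\lambda},\qquad
 A=\omega^{1/\alpha},\qquad B=\omega^{-1/\beta}.
\]
Then $\omega=2^k\eps^\nu$. For $\eps$ small, depending on $k$, we have
$A\le1\le B$, and the two inequalities in \eqref{nu} give
\begin{equation}\label{AB}
 2A\delta\,h_p(G)\le\eps^2G,\qquad \eps^{2-j}G^{2-q}\le B\delta .
\end{equation}
Define
\[
 \gamma(\varrho)=\min\Big\{G,\ h_p^{-1}\Big(\frac{\eps G\varrho}{A\delta}\Big)\Big\}.
\]
By \eqref{AB}, $\gamma=G$ on $[\frac\eps2,\eps)$, so
$\frac12\eps G\le M\le\eps G=\eps^{-\lambda}$. Hence (a) and (d) hold for small
$\eps$. With $\varrho=|y|$ we have $|R|\approx\eps G\varrho/\delta$ and
$\gamma/e\le g\le\gamma$, which gives (b). For (c) it suffices to show that
\[
 \Theta:=\frac{\eps G\varrho}{\delta\,h_q(\gamma)}
 \Big(1+\frac\gamma{\eps G}\Big)^j\le2^jB .
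\]
Where $\gamma=G$, we have $\Theta\le2^j\eps^{2-j}G^{2-q}/\delta\le2^jB$. Where
$\gamma<G$,
\[
 \Theta=A(1+\gamma^2)^{\frac{p-q}2}\Big(1+\frac\gamma{\eps G}\Big)^j .
\]
This is at most $2^j$ if $\gamma\le\eps G$. If $\eps G\le\gamma\le G$, it is at
most $2^jA\gamma^{p-q+j}(\eps G)^{-j}$, which is monotone in $\gamma$. At the
endpoints, this expression equals $2^jA(\eps G)^{p-q}\le2^j$ and
$2^jAG^{p-q}\eps^{-j}$. The latter is at most $2^jB$ by \eqref{AB}.

\medskip
\emph{The case $q=2$.} Now $p=2$, and the hypothesis gives
$\theta\le\frac{n+2-j}{n+2}$ in all four cases. Put
\[
 N=2^{k/\theta},\qquad M=ke^N,\qquad\gamma(\varrho)=\frac{2M\varrho}{\eps^2},\qquad
 \omega=\big(2^kN^{1-j}\eps^{n+2-j}\big)^{\beta'},
\]
and $\delta=2^{-k}\eps^{-n}\omega$. Let $\eps\le1/N$. Then $\omega\le\eps^n$, so
(a) holds for small $\eps$. By \eqref{sizes},
\[
 \frac{|R|}g\approx\frac{N\eps^2}\delta=\frac{2^kN\eps^{n+2}}\omega .
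\]
Since
$\omega^{1+1/\alpha}\le(2^k\eps^{n+2-j})^{1/\theta}\le N\eps^{n+2}$, we get (b).
Next, $1+\frac\gamma{NM}\le\frac3{N\eps}$ and
\[
 \frac{2^kN\eps^{n+2}}\omega\,(N\eps)^{-j}=\omega^{\frac1{\beta'}-1}
 =\omega^{-\frac1\beta},
\]
which gives (c). Finally,
$(M/\eps)^{2\beta'}\omega\le(2^kM^2\eps^{n-j})^{\beta'}$. In cases (i) and (ii) we
have $j<n$, so (d) holds for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\emph{Step 1: Gluing the bumps.}
Let $\delta_k,\omega_k,\dots$ be the parameters from Lemma~\ref{lem:par}. We
translate the $k$-th bump in time to the interval
$I_k=\big(1-\sum_{l\ge k}\delta_l,\,1-\sum_{l>k}\delta_l\big)\subset(0,1)$, and call
its support $E_k$. This defines $U,R,S$ for $0<t<1$; they are zero before $I_1$.
We regard $N$ and $\delta$ as piecewise constant functions of $t$.

Near the ends of $I_k$ the bump lies outside $\overline{B_1}$. So $U$ is Lipschitz
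on $\overline{\Omega_\tau}$ for each $\tau<1$, and \eqref{bump} holds in
$\Omega_T$. At the midpoint $t_k$ of $I_k$ we have $U(0,t_k)\ge k$. Thus $U$ is
essentially unbounded near $(0,1)$.

Let $a=c\,\omega_k^{1/\alpha}$ and $b=C\omega_k^{-1/\beta}$ on $E_k$, and let
$a=c$ and $b=C$ elsewhere. Here $C$ is large, and $c\le1$ is so small that
$4a\,h_p(g)\le|R|$. Since $|E_k|\le C2^{-k}\omega_k$, condition \eqref{ab} holds.
By (a) and \eqref{sizes}, $\|U(t)\|_{L^2}\le C2^{-k}$ on $I_k$, and
\begin{equation}\label{sums}
 \int g|R|\dz\le C\sum_kN_kM_k^2\eps_k^n<\infty,\qquad
 \int_0^1\frac N\delta\,\|U(t)\|_{L^2}\dt\le C\sum_kM_k\eps_k^{n/2}<\infty .
\end{equation}
In particular, $U\in C([0,1];L^2(\Omega))$ and $\int a|DU|^p\dz<\infty$. So
$U\in L^m$ by \eqref{holder} and Lemma~\ref{lem:emb}, applied on $B_3$. In cases
(i) and (ii), property (d) gives $U\in L^{q_\beta}(0,1;W^{1,q_\beta}(\Omega))$.

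\medskip
\emph{Step 2: Cases {\rm(i)} and {\rm(iii)}.}
Define
\[
 \A(x,t,\xi)=a(1+|\xi|^2)^{\frac{p-2}2}\xi+(1+|\xi|^2)^{\frac{q-2}2}L\xi,\qquad
 L=\frac{\big(|R|-a\,h_p(g)\big)\mathrm{Id}+gS}{h_q(g)}
\]
on $\bigcup_kE_k$, and use the same formula with $L=0$ elsewhere. Then
$\A(x,t,DU)=R+S\,DU$ and $\langle L\xi,\xi\rangle\ge0$. By (c) and \eqref{sizes},
$|L|\le C\omega_k^{-1/\beta}$ on $E_k$. So $\A$ satisfies the structure
conditions, and by \eqref{bump} the function $u=U$ has the required properties.

\medskip
\emph{Step 3: A convex integrand in cases {\rm(ii)} and {\rm(iv)}.}
On $\bigcup_kE_k$ put
\[
 \kappa_1=\frac{\frac12|R|-a\,h_p(g)}{h_q(g)},\qquad
 \kappa_2=\frac{|R|}{2h_q(g)},\qquad \mathbf e=\frac{R+2S\,DU}{|R|},
\]
and let these quantities be zero elsewhere. The integrand
\[
 f_0(x,t,\xi)=a\,\Phi_p(|\xi|)+\kappa_1\Phi_q(|\xi|)
 +\kappa_2\Phi_q(\langle\mathbf e,\xi\rangle)
\]
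is smooth and convex in $\xi$. Since $\langle\mathbf e,DU\rangle=g$, we have
$D_\xi f_0(x,t,DU)=R+S\,DU$. On $E_k$ we have
$\frac12\kappa_2\le\kappa_1\le\kappa_2$ and $|\mathbf e|\ge1$, and (c) with
\eqref{sizes} gives $\kappa_2|\mathbf e|^q\le C\omega_k^{-1/\beta}$. Hence $f_0$
satisfies \eqref{f}, and $D_\xi f_0$ satisfies the structure conditions of the
theorem. By convexity, $f_0(x,t,DU)\le g|R|$.

For $s\ge0$ we have
\[
 h_q(g)\,s\le\tfrac14\Phi_q(s)+4q\,g\,h_q(g).
\]
This is clear for $s\le4qg$. For $s>4qg$, use $h_q(g)\le h_q(s)/(4q)$ and
$s\,h_q(s)\le q\,\Phi_q(s)$. As
$S\,DU=\kappa_2h_q(g)\big(\mathbf e-DU/g\big)$ on $E_k$, we conclude that
\begin{equation}\label{young}
 |\langle S\,DU,\xi\rangle|\le\tfrac12f_0(x,t,\xi)+4q\,g|R| .
\end{equation}

\emph{Step 4: From the subsolution to a solution.}
As in \cite{AD,AAKT}, we now pass to a solution above $U$. To keep it in the energy
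space, we first modify the integrand to
\[
 \tilde f(x,t,\xi)=f_0(x,t,\xi)+\tfrac1{q_\beta}(|\xi|-g)_+^{q_\beta}.
\]
This changes neither the value nor the gradient at $\xi=DU$. On each $\Omega_\tau$
with $\tau<1$, $\tilde f$ has standard $q_\beta$-growth. By \cite[Sect.~III.4]{Sh},
there is a unique $u$ with $v:=u-U\in L^{q_\beta}(0,\tau;W_0^{1,q_\beta}(\Omega))$
for all $\tau<1$, $v(0)=0$ and $\partial_tu=\dive D_\xi\tilde f(x,t,Du)$. Testing
this equation and the inequality \eqref{bump} with $(U-u)_+$ shows, by
monotonicity, that $u\ge U$.

Next we test the equation with $v$. By convexity, the identity in \eqref{bump} and
$\langle S\,DU,DU\rangle=0$,
\[
 \tfrac12\|v(\tau)\|_{L^2}^2+\int_{\Omega_\tau}\tilde f(x,t,Du)\dz
 \le\int_{\Omega_\tau}\Big(g|R|+\frac N\delta\,Uv+\langle S\,DU,Du\rangle\Big)\dz .
\]
By \eqref{young} and \eqref{sums}, the left-hand side is bounded independently of
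$\tau<1$. Consequently
\[
 v\in L^\infty(0,1;L^2(\Omega))\cap L^{p_\alpha}(0,1;W_0^{1,p_\alpha}(\Omega))
 \subset L^m(\Omega_T),\qquad (|Du|-g)_+\in L^{q_\beta}(\Omega_T).
\]
Finally we restore $q$-growth. Let
\[
 f=f_0+\kappa_3\Phi_q(|\xi|),\qquad
 \kappa_3=\frac{(|Du|-g)_+^{q_\beta-1}}{h_q(|Du|)}\le(|Du|-g)_+^{q_\beta-q},
\]
with $\kappa_3=0$ where $Du=0$. Then $\kappa_3\in L^\beta(\Omega_T)$, so $f$
satisfies all structure conditions with $b+\kappa_3$ in place of $b$. Moreover,
$D_\xi f(x,t,Du)=D_\xi\tilde f(x,t,Du)$. Thus $u$ is a weak solution for $f$ in
each $\Omega_\tau$ with $\tau<1$, which proves (iv).

In case (ii) we also have $g\in L^{q_\beta}(\Omega_T)$, so
$u\in L^{q_\beta}(0,1;W^{1,q_\beta}(\Omega))$. By the equation, $u$ is then weakly
continuous in $L^2(\Omega)$ up to $t=1$, and so it is a weak solution in
$\Omega_T$. For $q=2$, the field in Step 2 is linear and $f$ is a quadratic form.
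This completes the proof. \qed

\end{document}
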